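\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\renewcommand{\arraystretch}{1.2}

\title{A short proof of Doyle's theorem on preperiodic points over quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forty-six graphs are known to occur as the graph of $K$-rational preperiodic points of a quadratic polynomial over a quadratic field $K$. Doyle proved that any further such graph with cycles of length at most four contains one of ten specified graphs, and he bounded the number of occurrences of six of them. Starting from the same earlier results of Doyle, Faber, and Krumm, we give a shorter proof that can be checked by hand with a table of elliptic curves. It needs no new application of Chabauty's method, and it eliminates two of the ten graphs. In particular, a quadratic polynomial over $K$ never has both a finite $K$-rational fixed point and a $K$-rational point of period four.
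\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a quadratic field, let $c\in K$, and let $f=f_c$ be the polynomial $z^2+c$. Every quadratic polynomial over $K$ is linearly conjugate to exactly one such map. We call $(K,c)$ a \textbf{quadratic pair}. A point is \textbf{preperiodic} if its orbit under $f$ is finite, and it has \textbf{type} $m_n$ if it first reaches a cycle after $n$ steps and that cycle has length $m$. The preperiodic points in $K$ are the vertices of a finite directed graph $G(f_c,K)$ with edges $z\to f(z)$. The point at infinity is ignored throughout.

Poonen \cite{Poonen} classified the corresponding graphs over $\Q$, assuming that there are no cycles of length greater than three. Over quadratic fields, Doyle, Faber, and Krumm \cite{DFK} found 46 graphs, which we call \textbf{known} and list in Appendix~\ref{app}. Doyle then proved the following restriction on all other graphs. The graphs named in it are described in \S\ref{sec:graphs}.

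\begin{thm}[Doyle \cite{Doyle}]\label{thm:main}
Let $(K,c)$ be a quadratic pair with no $K$-rational point of period greater than four, and suppose that $G=G(f_c,K)$ is not known. Then
\begin{enumerate}
\item $G$ properly contains one of {\rm 10(1,1)b, 10(2), 10(3)a, 10(3)b, 12(2,1,1)b, 12(4), 12(4,2)}; or
\item $G$ contains one of $G_0$, $G_2$, $G_4$.
\end{enumerate}
The numbers of such pairs for which $G$ properly contains {\rm 12(2,1,1)b, 12(4), 12(4,2)} are at most $4,5,1$, respectively, and the numbers for which $G$ contains $G_0,G_2,G_4$ are at most $1,4,3$. In these six cases $c\in\Q$.
\end{thm}

We give a new proof, which also yields the following sharpening.

\begin{thm}\label{thm:sharp}
In Theorem~\ref{thm:main}, the graphs $G_0$ and $G_4$ do not occur at all.
\end{thm}

The proof in \cite{Doyle} has two parts. One is a collection of results quoted from \cite{DFK}, including the bounds for 12(2,1,1)b, 12(4), 12(4,2), and $G_2$. We quote the same results (Theorems~\ref{thm:DFK} and~\ref{thm:genus2}) and do not reprove them; several rest on machine computation. The other part, which is the body of \cite{Doyle}, treats eleven further configurations. It uses Magma rank bounds and Chabauty estimates on five curves of genus three to five, machine solution of many polynomial systems for four curves of genus five, and theorems of Morton \cite{Morton3} and Panraksa \cite{Panraksa} on factors of dynatomic polynomials. We keep Doyle's list of configurations and replace all of this analysis, as follows.
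\begin{itemize}
\item In suitable coordinates, the four curves of genus five are given by pairs chosen from the same four quartics. One lemma on traces and norms then replaces the polynomial systems.
\item Two of the Chabauty computations are replaced by maps to elliptic curves of rank zero.
\item Two $3$-cycles are excluded by reduction modulo $3$.
\item Periods one and four are excluded by a small $2$-descent and quadratic reciprocity.
\end{itemize}
No result of \cite{Doyle} is used. Later work treats particular fields \cite{DoyleCyc}, graphs that occur infinitely often \cite{DK}, and period five \cite{Panraksa5}, but we know of no other proof of Theorem~\ref{thm:main}.

Several ideas are borrowed. The parameters for cycles come from Walde--Russo \cite{WR} and Morton \cite{Morton3,Morton4}, and the four quartics define genus one curves found by Poonen. Lemma~\ref{lem:trace} refines the method of \cite[Lem.~2.2]{DFK}. Restricting $K$ by common prime divisors, taking norms in \S\ref{sub:three}, and passing to a genus two quotient for pairs of $3$-cycles all follow \cite{Doyle}, although our quotient is a different one. The argument modulo $3$ is in the manner of Kamienny \cite{Kamienny}, the $5$-descent in that of Mazur \cite{Mazur}, and the reciprocity argument adapts Cohn's method for square Fibonacci numbers \cite{Cohn}.

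Sections~\ref{sec:graphs} and~\ref{sec:curves} collect what we need about graphs and curves. We treat cycles in \S\ref{sec:periodic} and longer tails in \S\ref{sec:larger}, which ends with the proof of both theorems. Throughout, $K=\Q(\sqrt d)$ with $d\ne1$ squarefree, and $\sigma$, $\Tr$, $\N$ denote the conjugation, trace, and norm of $K/\Q$.

\section{Admissible graphs}\label{sec:graphs}

We call $G=G(f_c,K)$ \textbf{strongly admissible} if $0$ is not preperiodic and $c\neq1/4$. In that case the vertices come in pairs $\pm z$, and there are either no fixed points or two. The \textbf{core} of $G$ consists of the periodic points and their negatives. It is determined by the \textbf{cycle structure}, the list of cycle lengths. One obtains $G$ from its core by finitely many \textbf{steps}, each of which attaches two preimages to a vertex that has none yet. The following table lists all results of the first few steps, with the labels of \cite{DFK,Doyle}.

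\begin{center}
\begin{tabular}{l|l|l|l|l}
cycles & core & one step & two steps & three steps\\ \hline
(1,1) & 4(1,1) & 6(1,1) & 8(1,1)a/b & 10(1,1)a/b, $G_1$\\
(2) & 4(2) & 6(2) & 8(2)a/b & $G_3$, 10(2), $G_2$\\
(3) & 6(3) & 8(3) & 10(3)a/b &\\
(1,1,2) & 8(2,1,1) & 10(2,1,1)a/b & 12(2,1,1)a/b, $G_4,G_5,G_6$ &\\
(1,1,3) & 10(3,1,1) & $G_7$, $G_8$ & &\\
(2,3) & 10(3,2) & $G_9$, $G_{10}$ & &
\end{tabular}
\end{center}

In the first two rows the core has two vertices without preimages. Three steps above one of them give either four points of preperiod three (10(1,1)a, $G_3$) or a point of preperiod four (10(1,1)b, 10(2)). Two steps above one and one step above the other give $G_1$ and $G_2$. The graph 10(3)a has a point of type $3_3$, and 10(3)b has four points of type $3_2$. The five graphs ending the fourth row have, in order: four points of type $2_2$; a point of type $1_3$; a point of type $2_3$; four points of type $1_2$; points of both types $1_2$ and $2_2$. The graphs $G_7,G_8,G_9,G_{10}$ have a point of type $3_2,1_2,3_2,2_2$, respectively.

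The cores with cycle structures $(4)$, $(2,4)$, $(1,1,4)$ are 8(4), 12(4,2), $G_0$. The graph 12(4) is obtained from 8(4) by steps at the negatives of two opposite points of the cycle.

\begin{thm}[Doyle--Faber--Krumm \cite{DFK}]\label{thm:DFK}
Let $(K,c)$ be a quadratic pair with graph $G$.
\begin{enumerate}
\item If $G$ is not strongly admissible, then it is known \textup{(\S5)}.
\item If $G$ contains {\rm 10(1,1)a, 12(2,1,1)a}, $G_3$, $G_7$, or $G_9$, then it is known. The graph of $(\Q(\sqrt{17}),-21/16)$ is the known graph {\rm 14(2,1,1) (\S3.8, Cor.~3.36, \S\S3.18--3.20)}.
\item The numbers of pairs for which $G$ is not known and contains $G_2$, {\rm 12(2,1,1)b, 12(4), 12(4,2)} are at most $4,4,5,1$, respectively. All these pairs have $c\in\Q$ {\rm (\S3.13, Cors.~3.40 and 3.44, \S3.17)}.
\end{enumerate}
\end{thm}

In \cite{DFK}, the graphs $G_2,G_3,G_7,G_9$ are the subgraphs through which 12(2), 14(2,1,1), 14(3,1,1), 14(3,2) are studied.

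\section{Quadratic points on algebraic curves}\label{sec:curves}

\subsection{Curves of small genus}
We take the following Mordell--Weil groups from the tables \cite{Cremona,LMFDB}. Each curve is written as $y^2=p(x)$.

\begin{center}
\begin{tabular}{lll|lll}
label & $p(x)$ & group & label & $p(x)$ & group\\ \hline
11a3 & $x^3-4x^2+16$ & $\Z/5$ & 24a4 & $x(x^2-x+1)$ & $\Z/4$\\
14a1 & $x(x^2+13x+128)$ & $\Z/6$ & 56a2 & $x(x-1)(x+7)$ & $(\Z/2)^2$\\
14a4 & $x(x^2-11x+32)$ & $\Z/6$ & 75b1 & $x(x^2-35x+400)$ & $\Z/2$\\
15a8 & $x(x^2-7x+16)$ & $\Z/4$ & 108a1 & $x^3+4$ & $\Z/3$\\
17a4 & $x(x^2+9x+16)$ & $\Z/4$ & 256b2 & $x^3+8x$ & $\Z\oplus\Z/2$
\end{tabular}
\end{center}
The curve 75b1 is the twist of 15a8 by $5$. The group of 256b2 is generated by $(1,3)$ and $(0,0)$.

We will often use the fact that the rational torsion of an abelian variety over $\Q$ injects under reduction at an odd prime of good reduction \cite[Appendix]{Katz}. We also need the points of degree at most two on the classical modular curves $X_1(13)$, $X_1(18)$, and $X_1(16)$.

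\begin{thm}[{\cite[Thm.~2.4 and its proof]{DFK}}]\label{thm:genus2}
Suppose that $x,y\in K$ satisfy one of
\begin{align*}
y^2&=x^6+2x^5+x^4+2x^3+6x^2+4x+1, & x(x+1)&\ne0,\\
y^2&=x^6+2x^5+5x^4+10x^3+10x^2+4x+1, & x(x+1)(x^2+x+1)&\ne0,\\
y^2&=-x(x^2+1)(x^2-2x-1), & y(x^2-1)&\ne0.
\end{align*}
Then $x\in\Q$ and $y\notin\Q$.
\end{thm}

\subsection{Four quartics}
For $t\ne0$ put $R=t+1/t$ and $S=t-1/t$, so that $R^2-S^2=4$. Define
\begin{alignat*}{2}
F_{11}(t)&=t^4+4t^3+2t^2+1&&=t^2(R^2+4t),\\
F_{15}(t)&=t^4+2t^3-t^2+2t+1&&=t^2\big((R+1)^2-4\big),\\
F_{17}(t)&=t^4+2t^3+3t^2-2t+1&&=t^2\big((S+1)^2+4\big),\\
F_{24}(t)&=t^4+4t^3+2t^2+4t+1&&=t^2\big((R+2)^2-4\big).
\end{alignat*}
The curve $y^2=t^4+at^3+bt^2+a't+1$ has Weierstrass model $y^2=x^3+bx^2+(aa'-4)x+a^2+a'^2-4b$. After translating and scaling $x$, the four curves $y^2=F_n(t)$ are therefore 11a3, 15a8, 17a4, 24a4. Each has four rational points above $t=0,\infty$, which we call \textbf{cusps}. By the table, the only other rational point is $(-1,0)$, on the first curve.

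\begin{lem}\label{lem:trace}
Let $t\in K\setminus\Q$, and suppose that $F_n(t)$ is a square in $K$.
\begin{enumerate}
\item If $n=15$ or $24$, put $k=1$ or $2$, respectively. Then either $\Tr R=-k$, or else $\N t=1$, $R\in\Q$, and $(R+k)^2-4$ is a rational square.
\item If $n=17$, then $\Tr S=-1$ or $\N t=-1$.
\item If $n=11$, then for some $\lambda\in\Q\setminus\{0,2\}$ the triple $(\N t,\Tr R,\Tr S)$ equals
\[
\Big(\frac{\lambda}{\lambda-2},\ -\frac{\lambda(\lambda-1)}{\lambda-2},\ -\frac{\lambda}{\lambda-2}\Big)
\quad\text{or}\quad
\Big(-\frac{\lambda}{\lambda-2},\ -1-\frac2\lambda,\ -1-\lambda+\frac2\lambda\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $P=(t,y)$ be the corresponding point. The linear equivalence $Q+Q'\sim P+\sigma P$ defines an involution $Q\mapsto Q'$ of the rational points. It has at most two fixed points if their group is $\Z/4$, and one if it is $\Z/5$. So at most two cusps are fixed or sent to $(-1,0)$, and hence $P+\sigma P\sim Q+Q'$ for two distinct cusps. They are not in the same fibre of $t$, since $t(P)\notin\Q$. Thus one lies above $0$ and the other above $\infty$.

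The four divisors of this form are the polar divisors of the four functions $(\pm y-t^2-\epsilon)/t$ with $\epsilon=\pm1$. So $P+\sigma P$ is a fibre of one of these functions, which means that $\pm y=t^2+\lambda t+\epsilon$ with $\lambda\in\Q$. Squaring gives
\[
(2\lambda-a)t^2+(\lambda^2+2\epsilon-b)t+(2\epsilon\lambda-a')=0.
\]
The coefficients are not all zero, because $F_n$ is not the square of a polynomial. This is therefore the minimal equation of $t$, and we can read off $\N t$, $\Tr t$, and $\Tr t^{-1}$.

In (A) we have $a=a'=2k$ and $b=k^2-2$. If $\epsilon=1$, then $\N t=1$ and $\pm y/t=R+\lambda\in\Q$. If $\epsilon=-1$, then $\Tr t=-(\lambda+k)/2$ and $\Tr t^{-1}=(\lambda-k)/2$. In (B), $\epsilon=-1$ gives $\N t=-1$, while $\epsilon=1$ gives $\Tr t=-(\lambda+1)/2$ and $\Tr t^{-1}=-(\lambda-1)/2$. In (C) the two equations are $(2\lambda-4)t^2+\lambda^2t+2\lambda=0$ and $(2\lambda-4)t^2+(\lambda^2-4)t-2\lambda=0$, and they give the two triples.
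\end{proof}

\begin{lem}\label{lem:rational}
Let $t\in\Q^*$, and suppose that two of the four quartics take values at $t$ that are nonzero squares in $K$. Then both values lie in $d\,\Q^{*2}$, and modulo every prime $p\mid d$ the number $t$ is a unit and a common root of the two quartics. Moreover $d$ is odd, $d\equiv1\pmod4$ if one of the quartics is $F_{15}$, and $d>0$ if one of them is $F_{17}$.
\end{lem}

\begin{proof}
By our list of rational points, neither value is a rational square, so both lie in $d\,\Q^{*2}$. Write $t=a/b$ in lowest terms. Then $d$ divides both integers $b^4F_n(t)$, and these are prime to $ab$. For $n=15,17,24$ these integers are
\[
(a^2+ab+b^2)^2-4a^2b^2,\qquad (a^2+ab-b^2)^2+4a^2b^2,\qquad (a^2+b^2)(a^2+4ab+b^2).
\]
The first is $1$ modulo $4$, the second is odd and positive, and the third has $2$-adic valuation $0$ or $2$.
\end{proof}

\begin{lem}\label{lem:twist}
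For $d\in\{-1,5,53\}$, the only rational point on $dy^2=F_{11}(t)$ is $(-1,0)$.
\end{lem}

\begin{proof}
The curve is the twist $E^{(d)}$ of the curve 11a3, with minimal model $E\colon y^2+y=x^3-x^2$. Since $d\equiv2\pmod3$, it has $8-5=3$ points over $\F_3$. The $3$-division polynomial $3x^4-4x^3+3x-1$ of $E$ has no rational root, so $E^{(d)}(\Q)$ is torsion-free. It remains to show that $E(K)$ has rank zero.

The field $K$ has class number one. If $d=-1$, then $11$ is inert and all units are fifth powers. Otherwise $11$ splits, and the unit $(1+\sqrt5)/2$ or $(7+\sqrt{53})/2$ reduces at a prime above $11$ to $8$ or $5$, neither of which is a fifth power. In all three cases, then, a unit that is a fifth power modulo $11$ is a fifth power. Also, the quotient of $(\mathcal O_K/11)^*$ by units and fifth powers has order $5$.

Let $\phi\colon E\to E'$ be the isogeny with kernel $E(\Q)$. Over $B=\mathcal O_K[1/11]$ its kernel is $\Z/5$, because the five rational points are distinct modulo every prime. The dual isogeny $\hat\phi$ thus has kernel $\mu_5$, and there are injections
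\[
E'(K)/\phi E(K)\hookrightarrow H^1(B,\Z/5),\qquad
E(K)/\hat\phi E'(K)\hookrightarrow H^1_{\rm fppf}(B,\mu_5)=B^*/B^{*5}.
\]
By class field theory the first target has order $5$. At a prime $v\mid 11$, the curve $E$ is a Tate curve with $v(q)=1$. So $\ker\phi$ is its subgroup $\mu_5$, and $\hat\phi$ is the surjection $K_v^*/q^{5\Z}\to K_v^*/q^{\Z}$. A class in the second image is therefore a fifth power at each $v\mid11$. It is then represented by a unit, and so is trivial. Hence $\#E(K)/5E(K)\le5$. As $E(K)$ has a point of order $5$, its rank is zero.
\end{proof}

\section{Periodic points for quadratic polynomials}\label{sec:periodic}

\subsection{Cycles of length at most four}
The fixed points of $f$ are the roots of $z^2-z+c$, with discriminant $1-4c$. Points of period two are roots of $z^2+z+c+1$, with discriminant $-3-4c$.

If $\alpha$ has period three, then by \cite[Thm.~3]{WR} the number $t=\alpha+f(\alpha)$ satisfies $t(t+1)(t^2+t+1)\ne0$ and
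\begin{equation}\label{eq:three}
\alpha=\frac{t^3+2t^2+t+1}{2t(t+1)},\qquad -4c=s^2+7,\qquad\text{where } s=1+T(t),\quad T(t)=\frac{t^3-3t-1}{t(t+1)}.
\end{equation}
Replacing $\alpha$ by $f(\alpha)$ replaces $t$ by $-(t+1)/t$. The orbits of this substitution of order three are the fibres of $T$. Thus $s$ depends only on the cycle, and it determines the cycle.

\begin{prop}\label{prop:four}
Let $x_0,x_1,x_2,x_3$ be a $4$-cycle in $K$. Put $m=x_0+x_2$ and $D=x_0-x_2$. Then $m\in\Q\setminus\{0,\pm1\}$ and $D\notin\Q$. With $\tau=m-1/m$ and $g(m)=(m^2+1)(m^2+2m-1)$, we have
\begin{equation}\label{eq:four}
-4c=\tau^2+3+4/\tau,\qquad m^2(m^2-1)D^2=g(m).
\end{equation}
In particular $c\in\Q$, $\sigma x_0=x_2$, and $\tau$ determines the cycle.
\end{prop}

\begin{proof}
We have $x_1-x_3=mD$ and $-D=(x_1+x_3)mD$, so $m\ne0$ and $x_1+x_3=-1/m$. Adding the equations $x_i^2+c=x_{i+1}$ in opposite pairs gives
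\[
D^2+m^2+4c=-2/m,\qquad m^2D^2+m^{-2}+4c=2m.
\]
Subtracting gives the second formula in \eqref{eq:four}, which shows that $m\ne\pm1$. Eliminating $D$ gives the first. Now $x=(1+m)/(1-m)$ and $y=(x+1)^3m(m^2-1)D/4$ satisfy the third condition of Theorem~\ref{thm:genus2}, so $m\in\Q$ and $D\notin\Q$. Finally, $\tau$ determines $\{m,-1/m\}$, and $m$ determines $D^2$ and hence $\{x_0,x_2\}$.
\end{proof}

\subsection{Cycles of equal length}

\begin{thm}\label{thm:equal}
A quadratic pair has at most one $3$-cycle and at most one $4$-cycle.
\end{thm}

\begin{proof}
Two $4$-cycles would give distinct $\tau,\tau'\in\Q$ with $\tau\tau'(\tau+\tau')=4$, by \eqref{eq:four}. Then $x=-4/(\tau+\tau')$ and $y=2(\tau-\tau')/(\tau+\tau')$ satisfy $y^2=x^3+4$. But the affine rational points of 108a1 are $(0,\pm2)$.

Now suppose there are two $3$-cycles, with parameters $t,u\in K$. By \eqref{eq:three}, $T(t)=s-1$ and $T(u)=-s-1$ with $s\ne0$. We claim that $s$ has negative valuation at every prime above $3$. Otherwise $t$ and $u$ would reduce to elements of $\F_9\setminus\{0,-1\}$. These seven elements form the orbits of $1,i,-i$, on which $T$ takes the values $0,i,-i$. This is incompatible with $T(t)+T(u)=-2$, and the claim follows.

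Put $x=(tu+t+1)/(u-t)$. In $K[\omega]/(\omega^2+\omega+1)$ we have
\[
(t-\omega)(u-\omega^2)=(u-t)(x-\omega),\qquad (z-\omega)^3=z^3-3z-1-3\omega z(z+1).
\]
Cubing the first identity and using the second shows that $x(x+1)\neq0$ and
\[
T(x)=\frac{T(t)T(u)+3T(t)+9}{T(u)-T(t)},\qquad\text{that is,}\qquad 2T(x)+3=s-\frac7s.
\]
Let $A(x)=2x^3+3x^2-3x-2$. Then $A(x)=x(x+1)(s-7/s)$, so setting $y=x(x+1)(s+7/s)$ gives a point $P=(x,y)$ on the genus two curve
\[
C\colon\ y^2=A(x)^2+28x^2(x+1)^2.
\]
The sextic is $x^6+x^4+x^2+1$ modulo $3$, so $C$ has good reduction at $3$. The substitution $x=(1+z)/(1-z)$ gives the model $y^2=(z^2+7)(z^4+3z^2+4)$. Its two elliptic quotients
\[
y^2=(Z+7)(Z^2+3Z+4),\qquad y^2=(1+7Z)(1+3Z+4Z^2)
\]
are 14a4 and 14a1. Hence the Jacobian of $C$ has finitely many rational points.

Fix a prime above $3$. By the claim, $x$ reduces to $0$, $-1$, or $\infty$, and $y/A(x)=(s^2+7)/(s^2-7)$ reduces to $1$. So $P$ has the same reduction as a point $Q_1$ among $(0,-2)$, $(-1,2)$, and the point at infinity with $y/x^3=2$. Likewise $\sigma P$ has the same reduction as a point $Q_2$ in this list. The rational torsion class $[P+\sigma P-Q_1-Q_2]$ reduces to zero, so it is zero. The divisor $Q_1+Q_2$ is not a fibre of $x$, so it is the only effective divisor in its class. Thus $P$ is $Q_1$ or $Q_2$, contradicting $x\notin\{0,-1,\infty\}$.
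\end{proof}

\subsection{Cycles of different lengths}

\subsubsection{Period 3 and another period}

\begin{thm}\label{thm:with3}
Suppose that $f$ has a $3$-cycle in $K$, with parameter $s$.
\begin{enumerate}
\item If $z\in K$ has period one or two, then $s,c\in\Q$ and $z\notin\Q$.
\item Periods one and two do not both occur in $K$.
\item Period four does not occur in $K$.
\end{enumerate}
\end{thm}

\begin{proof}
(A) We have $-3-4c=s^2+4$ and $1-4c=s^2+8$. Multiplied by $t^2(t+1)^2$, these are the two sextics of Theorem~\ref{thm:genus2}. So $t$ is rational, and the relevant discriminant is not a rational square.

(B) If both occur, then by (A) both $s^2+4$ and $s^2+8$ lie in $d\,\Q^{*2}$. Write $s=a/b$ in lowest terms. Since $t$ is rational, $s=(t^3+t^2-2t-1)/(t(t+1))$ is not $2$-integral, so $a$ is odd. Then $a^2+4b^2$ and $a^2+8b^2$ are positive and coprime, which forces $d=1$.

(C) A $4$-cycle would make $c$ rational. Then $\sigma$ preserves the $3$-cycle, which is unique, so $s\in\Q$. Comparing \eqref{eq:three} and \eqref{eq:four} shows that $(4/\tau,4s/\tau)$ lies on $y^2=x^3-4x^2+16$. The affine rational points of this curve have $x\in\{0,4\}$. So $m-1/m=1$, which is impossible for rational $m$.
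\end{proof}

\subsubsection{Periods 1 and 4}

\begin{thm}\label{thm:1and4}
No quadratic pair has both a fixed point and a point of period four in $K$.
\end{thm}

Put $h(m)=m^3(\tau^3+4\tau+4)=(m^2-1)(m^2+1)^2+4m^3$. We need two lemmas.

\begin{lem}\label{lem:rank0}
The Jacobian $J$ of $y^2=(x^2+4)(x^3+4x^2+16)$ has rank zero over $\Q$.
\end{lem}

\begin{lem}\label{lem:cohn}
If $m\in\Q$ and both $g(m)$ and $h(m)$ are rational squares, then $m=1$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:1and4}]
By \eqref{eq:four}, $m^2(m^2-1)(1-4c)=h(m)$. If $1-4c$ is a square in $K=\Q(D)$, then either it is a rational square, or $g(m)h(m)$ is a nonzero rational square.

In the first case put $x=4/\tau$. Both $x^2+4=4(m+1/m)^2/\tau^2$ and $x^3+4x^2+16=16(1-4c)/\tau^2$ are squares, so we have a rational point on the curve of Lemma~\ref{lem:rank0}. That curve has good reduction at $3$ and $J(\Q)$ is finite, so its rational points have distinct reductions modulo $3$. But $\tau=m-1/m$ is never a $3$-adic unit. Our point is thus congruent, and hence equal, to $(0,\pm8)$ or $\infty$. This contradicts $x=4/\tau$.

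In the second case write $m=a/b$ in lowest terms. The integers $b^4g(m)$ and $b^6h(m)$ are prime to $ab$. Suppose an odd prime $p$ divides both. If $m^2\equiv-1\pmod p$, then $h(m)\equiv4m^3\not\equiv0$. So $\tau\equiv-2$ and $h(m)\equiv-12m^3$, whence $p=3$; but then $\tau\equiv0$. Thus there is no such $p$. The two integers are odd if $ab$ is even, and both have $2$-adic valuation $2$ if $ab$ is odd. Hence $g(m)$ and $h(m)$ are squares up to a common sign. Since $g(-1/m)=-g(m)/m^4$ and $h(-1/m)=-h(m)/m^6$, Lemma~\ref{lem:cohn} applies to $m$ or to $-1/m$. It gives $m=\pm1$, contrary to Proposition~\ref{prop:four}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank0}]
The cubic factor has the root $2\eta$, where $\eta^3+2\eta^2+2=0$. This Eisenstein equation has discriminant $-4\cdot43$, so $L=\Q(\eta)$ has ring of integers $\Z[\eta]$ and unit rank one. The Minkowski bound is less than $4$, and the only primes of norm less than $4$ are $(\eta)$ and $(\eta+1)$. So $L$ has class number one.

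We use the following standard facts on $2$-descent \cite[\S4]{Stoll}. The rule $[(x,y)-\infty]\mapsto(x-2i,\,x-2\eta)$ defines an injection
\[
J(\Q)/2J(\Q)\hookrightarrow \Q(i)^*/\Q(i)^{*2}\times L^*/L^{*2},
\]
and similarly over $\Q_2$. Elements of the image have square norm. They have even valuation above each odd prime whose square does not divide the discriminant of the quintic. Here that means every odd prime, since the discriminant is $43$ times a power of $2$. Finally, $\#J(\Q_2)/2J(\Q_2)=4\cdot\#J(\Q_2)[2]=8$, as the quintic has two irreducible factors over $\Q_2$.

At $x=0,1,8$ the quintic takes the values $64$, $105$, $17\cdot56^2$, which are $2$-adic squares. Modulo squares, the first coordinates of these three points are $1$, $1-2i$, $1+4i$. The last two are independent over $\Q_2(i)$. Indeed their norms are $5$ and $17$, and $1+4i=(1+2z)^2$ would give $z^2+z=i$, which is impossible in the residue field $\F_2$.

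The point with $x=0$ has nontrivial second coordinate $-2\eta$. To see this, note that $-2\eta(1+\eta^2)=\eta^4$ and $1+\eta^2=w^2-2\eta^2$, where $w=1+\eta+\eta^2$. If $z^2=w^2-2\eta^2$ in $\Q_2(\eta)$, then $z-w$ and $z+w$ have a product of $\eta$-adic valuation $5$ and a difference of valuation $3$, which is impossible.

The three points therefore generate $J(\Q_2)/2J(\Q_2)$. Hence every first coordinate in the local image is represented by a unit congruent to $1$ modulo $2$. A global first coordinate is one of $1,i,1+i,i(1+i)$, and squares of units are $1$ modulo $2$, so it must be $1$. The second coordinate then has square norm and lies in the group of order $8$ generated by $\eta$ and the units. As $-1$ and $\eta$ have norms $-1$ and $-2$, there are at most two possibilities. Since $J(\Q)$ has a point of order two, its rank is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cohn}]
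Setting $x=2(m^2+m-w)$ and $y=2(1-x)m-x-2$ identifies the curve $w^2=g(m)$ with $E\colon y^2=x^3+8x$. On $E$,
\[
m=\frac{x+2+y}{2(1-x)}=\frac{x^2+4}{2(x+2-y)}.
\]
This function has degree two, with poles at $O$ and $P=(1,3)$, so $m(Q)=m(P-Q)$. Our value of $m$ comes from a point $Q=nP+e(0,0)$ with $e\in\{0,1\}$. Replacing $Q$ by $P-Q$ if necessary, we may assume that $n\not\equiv1\pmod3$. If $n=0$, then $m=1$. For $n\neq0$ we will find a prime modulo which $h(m)$ is not a square.

We use two calculations. First, $x(3P)=239^2/13^2$. Second, if $r^2=-2$ in a field of characteristic other than $2$ and $3$, then at the $2$-torsion point $(2r,0)$ we have
\begin{equation}\label{eq:torsion}
m=-\frac1{1+r},\qquad h(m)=\frac{4(1+3r)}{(1+r)^6}.
\end{equation}

\textbf{Case 1:} $n\equiv2\pmod3$. Modulo $13$ the point $P$ has order three, so $Q$ reduces to $-P=(1,-3)$ or to $-P+(0,0)=(8,24)$. Then $m\equiv\pm5$ and $h(m)\equiv\pm6$, which are not squares modulo $13$.

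\textbf{Case 2:} $n\equiv3\pmod6$. We have $239^2+2=2\cdot169^2+1=99\cdot577$. Modulo $577$, it follows that $3P\equiv(2r,0)$ with $r=-1/169$ and $r^2=-2$. So $Q\equiv(\pm2r,0)$, and by \eqref{eq:torsion} $h(m)$ is a nonzero square times $166$ or $172$. But
\[
\Big(\frac{166}{577}\Big)=\Big(\frac{-4}{83}\Big)=-1,\qquad \Big(\frac{172}{577}\Big)=\Big(\frac{18}{43}\Big)=-1.
\]

\textbf{Case 3:} $6\mid n$ and $n\ne0$. Let $2^{k+1}$ be the exact power of $2$ dividing $n$, and let $j$ be $2^k$ or $3\cdot2^k$. In either case $n$ is an odd multiple of $2j$. Write $x(jP)=u/v$ in lowest terms. This is a square, because $x$ is a homomorphism modulo squares and $x(P)=1$. So $u$ is odd, as otherwise $x^3+8x$ would have odd $2$-adic valuation at $jP$.

Let $r=\sqrt{-2}$ and $\mu=u^2-4ruv+8v^2\in\Z[r]$. Then $\mu\equiv1\pmod4$, and its norm $u^4+48u^2v^2+64v^4$ is prime to $6uv$. For $W=(x,y)\in E$, the duplication formula gives
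\[
x(2W)-2r=\Big(\frac{x^2-4rx+8}{2y}\Big)^2.
\]
Take $W=jP$ and reduce modulo any prime factor of $\mu$. The numerator vanishes, while $y^2\equiv4rx^2\not\equiv0$. Hence $2jP\equiv(2r,0)$, and $Q\equiv(\pm2r,0)$ with sign $(-1)^e$. If $h(m)$ is a square, then \eqref{eq:torsion} shows that $\pi=1\pm3r$ is a square modulo every prime factor of $\mu$.

On the other hand $\Z[r]/(\pi)=\F_{19}$, with $r\mapsto\pm6$, so $\mu\equiv v^2(x^2\mp5x+8)\pmod\pi$. Modulo $19$ the points $P,\dots,5P$ are $(1,3)$, $(4,1)$, $(6,13)$, $(16,5)$, $(7,0)$. This gives the following table, with nonsquares in bold.
\[
\begin{array}{r|cccc}
j\bmod 10&\pm1&\pm2&\pm3&\pm4\\ \hline
e=0:\ x^2-5x+8&4&4&\mathbf{14}&\mathbf{13}\\
e=1:\ x^2+5x+8&\mathbf{14}&6&17&\mathbf{2}
\end{array}
\]
If $k=0$, take $j=3$ for $e=0$ and $j=1$ for $e=1$. If $k\ge1$, one of our two choices has $j\equiv\pm4\pmod{10}$, and we take that one. In every case $(\mu/\pi)=-1$.

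In a totally imaginary field, the quadratic symbols of two coprime odd integers with respect to each other are equal if one of the integers is a square modulo $4$ \cite[Thm.~165]{Hecke}. Hence $(\pi/\mu)=-1$. So $\pi$ is a nonsquare modulo some prime factor of $\mu$, a contradiction.
\end{proof}

\section{Larger strongly admissible graphs}\label{sec:larger}

In \S\S\ref{sub:onetwo} and~\ref{sub:three} we assume that $G=G(f_c,K)$ is strongly admissible. Note that a point of type $m_2$ is a square root of $-z-c$ for some point $z$ of period $m$.

\subsection{Periods 1 and 2}\label{sub:onetwo}

\begin{thm}\label{thm:tails12}
The graph $G$ does not contain $G_1$, $G_5$, or $G_6$. If it contains $G_4$, then $(K,c)=(\Q(\sqrt{17}),-21/16)$.
\end{thm}

We first express each configuration by two of our quartics.

\begin{prop}\label{prop:models}
If $G$ contains one of the following graphs, then there is $t\in K^*$ at which both indicated quartics are nonzero squares in $K$:
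\[
G_1\colon F_{11},F_{24};\qquad G_5\colon F_{24},F_{15};\qquad G_6\colon F_{15},F_{17};\qquad G_4\colon F_{17},F_{11}.
\]
For $G_6$ we have $t\ne1$, and for $G_4$ we have $-4c=(S+1)^2+3$.
\end{prop}

\begin{proof}
For $G_1$ and $G_5$, take $\beta$ with $f(\beta)=-\alpha$ and $\alpha$ fixed; for $G_1$, choose $\beta$ to have a preimage in $K$. Then $c=\alpha-\alpha^2$ and $\beta^2=(\alpha-1)^2-1$. So $t=\alpha-1+\beta$ has $R=2\alpha-2$ and $S=2\beta$. The other fixed point is $\alpha'=1-\alpha$, and
\[
4(\beta-c)=R^2+4t,\qquad 4(-\alpha'-c)=(R+2)^2-4,\qquad -3-4c=(R+1)^2-4.
\]

For $G_6$, take $\alpha$ of period one and $\gamma$ of period two such that $-\alpha$ and $-\gamma$ have preimages in $K$. Then $(2\alpha-1)^2-(2\gamma+1)^2=4$. So $t=-\alpha-\gamma$ has $R=1-2\alpha$ and $S=-1-2\gamma=f(\gamma)-\gamma\ne0$, and
\[
4(-\alpha-c)=(R+1)^2-4,\qquad 4(-\gamma-c)=(S+1)^2+4.
\]

For $G_4$, take $\beta$ with a preimage in $K$ such that $f(\beta)=-\gamma$ and $\gamma$ has period two. Then $c=-\gamma^2-\gamma-1$ and $\beta^2=\gamma^2+1$. So $t=\beta+\gamma$ has $R=2\beta$ and $S=2\gamma$, and
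\[
1-4c=(S+1)^2+4,\qquad 4(\beta-c)=R^2+4t.
\]
In each case the relevant left sides are squares of differences of distinct vertices of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails12}]
Take $t$ as in Proposition~\ref{prop:models}.

\textbf{Case 1:} $t\notin\Q$. We apply Lemma~\ref{lem:trace} to both quartics.

\emph{The graph $G_1$.} By (A), $\Tr R=-2$ or $\N t=1$. In (C), the equation $\Tr R=-2$ gives $\lambda^2-3\lambda+4=0$ or $\lambda=2$, both impossible. The equation $\N t=1$ forces the second triple with $\lambda=1$, so $R=-3/2$. But then $(R+2)^2-4<0$, contrary to (A).

\emph{The graph $G_5$.} We cannot have both $\Tr R=-1$ and $\Tr R=-2$, so $R\in\Q$. If $R=-1/2$ or $-1$, then $(R+k)^2-4<0$ for $k=1,2$, and (A) fails for one value of $k$. Otherwise $(R+1)^2-4$ and $(R+2)^2-4$ are both rational squares. The first lets us write $R+1=u+1/u$ with $u\in\Q^*$. The second then says that $F_{15}(u)$ is a rational square, which is false.

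\emph{The graph $G_6$.} If $\N t=1$, then $\Tr S=0$, contrary to (B). If $\N t=-1$, then $\Tr R=0$, contrary to (A). So $\Tr R=\Tr S=-1$. This gives $\Tr t=-1$ and $\Tr t^{-1}=0$, although $\Tr t^{-1}=\Tr t/\N t$.

\emph{The graph $G_4$.} In (C), the equation $\Tr S=-1$ gives $\lambda=\lambda-2$ or $\lambda^2=2$. So $\N t=-1$ by (B), which forces the first triple with $\lambda=1$. Then $S=1/2$, so $K=\Q(\sqrt{17})$ and $c=-21/16$.

\textbf{Case 2:} $t\in\Q$. We apply Lemma~\ref{lem:rational}. Congruences are modulo an arbitrary prime $p\mid d$, which is odd.

\emph{The graph $G_1$.} Since $F_{24}-F_{11}=4t$, there is no such $p$. So $d=-1$, contrary to Lemma~\ref{lem:twist}.

\emph{The graph $G_5$.} Here $d\equiv1\pmod 4$, so some $p$ exists. From $(R+1)^2\equiv(R+2)^2\equiv4$ we get $R\equiv-3/2$ and $p\mid15$. But $S^2\equiv-7/4$ has no solution modulo $3$ or $5$.

\emph{The graph $G_6$.} Since $F_{17}-F_{15}=4t(t-1)$, $F_{15}(1)=5$, and $d>0$, we have $d=5$. The curve $5y^2=F_{15}(t)$ is 75b1, so its only rational points are $(1,\pm1)$. But $t\ne1$.

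\emph{The graph $G_4$.} Since $F_{11}-F_{17}=t^2(2R-1)$, we have $R\equiv1/2$ and $S^2\equiv-15/4$. Together with $S^2+2S+5\equiv0$, this gives $S\equiv-5/8$ and $p\mid265$. So $d\in\{5,53,265\}$, and Lemma~\ref{lem:twist} leaves only $d=265$. Write $t=a/b$ in lowest terms, and put
\[
\xi=ab(S+1+2i)=a^2+ab-b^2+2abi\in\Z[i].
\]
Its norm $b^4F_{17}(t)$ is $265$ times a square, and its real and imaginary parts are coprime. We have $8\xi\equiv ab(3+16i)\pmod{265}$, and $3+16i$ has norm $265$. So $\xi/(3+16i)$ is a Gaussian integer of odd square norm that no rational prime divides, and hence is a unit times a square. The unit is $\pm1$, because $\xi\equiv3+16i\equiv1\pmod2$. Now reduce modulo $1-2i$, a prime of norm $5$ that does not divide $3+16i$. We find that $\pm ab/8$ is a square modulo $5$. But $t=(R+S)/2\equiv-1\pmod5$, so $\pm ab/8\equiv\mp2b^2$ is not a square.
\end{proof}

\subsection{Period 3 with period 1 or 2}\label{sub:three}

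\begin{thm}\label{thm:tails3}
The graph $G$ does not contain $G_8$ or $G_{10}$.
\end{thm}

\begin{proof}
Otherwise there is a $3$-cycle, and a point $z$ of period one or two such that $-z-c$ is a square in $K$. By Theorem~\ref{thm:with3}(A), $s,c\in\Q$ and $z\notin\Q$. The norm of $-z-c$ is a rational square, say $w^2/16$.

If $z$ is fixed, this norm is $c(c+2)$, so $w^2=(s^2+7)(s^2-1)$. In particular $s\ne0$. The point $(s^2,sw)$ lies on 56a2, whose affine rational points have $y=0$. So $s^2=1$ and $c=-2$. Then $0$ is preperiodic, contrary to our assumption.

If $z$ has period two, the norm is $c^2+1$, so $w^2=s^4+14s^2+65$. Again $s\neq0$, and $(s^2,sw)$ lies on $E\colon y^2=x(x^2+14x+65)$. It suffices to show that $E(\Q)=\{O,(0,0)\}$. As $\#E(\F_3)=2$, we need only show that the rank is zero.

We use descent by the $2$-isogeny to $E'\colon y^2=x(x^2-7x-4)$ \cite[Prop.~X.4.9]{Silverman}. The square classes of $x$ form a subgroup of $\{1,5,13,65\}$ for $E$ and of $\{\pm1,\pm2\}$ for $E'$. The class $5$ for $E$ and the class $2$ for $E'$ would give integer solutions, with $u,v$ coprime, of
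\[
5W^2=(5u^2+7v^2)^2+16v^4,\qquad W^2=2u^4-7u^2v^2-2v^4,
\]
respectively. In the first equation the right side is $1$ modulo $8$ if $uv$ is even, and has $2$-adic valuation $5$ if $uv$ is odd. In the second it is $2(u^2+2v^2)^2\not\equiv0$ modulo $5$. So neither equation is solvable. Both subgroups therefore have order at most two, and the rank is zero.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}]
Suppose that $G$ is not known and has no cycle of length greater than four. Then $G$ is nonempty, and it is strongly admissible by Theorem~\ref{thm:DFK}(A). By Theorems~\ref{thm:equal}, \ref{thm:with3}, and~\ref{thm:1and4}, its cycle structure is one of
\[
(1,1),\quad (2),\quad (3),\quad (1,1,2),\quad (1,1,3),\quad (2,3),\quad (4),\quad (2,4).
\]
In particular $G$ does not contain $G_0$. By Theorems~\ref{thm:DFK}(B), \ref{thm:tails12}, and~\ref{thm:tails3}, it contains none of 10(1,1)a, 12(2,1,1)a, $G_1$, $G_3,G_4,\dots,G_{10}$. This proves Theorem~\ref{thm:sharp}.

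For the first six cycle structures, consult the table in \S\ref{sec:graphs}. In each row, all graphs before the last entry are known. So $G$ contains a graph from the last entry, and it does so properly if that graph is known. After the exclusions just made, $G$ contains $G_2$ or properly contains one of 10(1,1)b, 10(2), 10(3)a, 10(3)b, 12(2,1,1)b.

If the cycle structure is $(2,4)$, then $G$ properly contains its core 12(4,2). If it is $(4)$, then $G$ is larger than 8(4), so we may label the cycle so that $f(\beta)=-x_0$ for some $\beta\in K$. By Proposition~\ref{prop:four}, $f(\sigma\beta)=-x_2$. Hence $G$ contains 12(4), and the containment is proper.

Finally, the numerical bounds and the rationality of $c$ are given by Theorem~\ref{thm:DFK}(C) for 12(2,1,1)b, 12(4), 12(4,2), and $G_2$. They hold vacuously for $G_0$ and $G_4$.
\end{proof}

\appendix
\section{The known graphs}\label{app}

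A label records the number of vertices and the cycle lengths, with a letter to distinguish graphs that share these data. Pictures and examples of all 46 graphs are in \cite{DFK}.

\begin{quote}\raggedright
0, 2(1), 3(1,1), 3(2), 4(1), 4(1,1), 4(2), 5(1,1)a/b, 5(2)a/b, 6(1,1), 6(2), 6(2,1), 6(3), 7(1,1)a/b, 7(2,1,1)a/b, 8(1,1)a/b, 8(2)a/b, 8(2,1,1), 8(3), 8(4), 9(2,1,1), 10(1,1)a/b, 10(2), 10(2,1,1)a/b, 10(3)a/b, 10(3,1,1), 10(3,2), 12(2), 12(2,1,1)a/b, 12(3), 12(4), 12(4,2), 12(6), 14(2,1,1), 14(3,1,1), 14(3,2).
\end{quote}

\end{document}
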